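\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\mh}{\hat m}
\begin{document}

\begin{center}
{\LARGE \bf Nonzero $\theta_{13}$ from $A_4$ symmetry\\[4pt] with arbitrary phases}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $A_4$ neutrino mass matrix used by Ma and Wegman to obtain $\theta_{13}\neq0$
has one zero in the tribimaximal basis. With real entries and $\theta_{23}=\pi/4$,
they found solutions only for a normal hierarchy. We solve this matrix for arbitrary
complex entries and give necessary and sufficient conditions for it to reproduce
given masses and mixing. Throughout the present $3\sigma$ ranges and for any
$\delta_{CP}$, it admits both hierarchies and any lightest mass, and the departure
from tribimaximal form can be kept small. Of the four CP symmetries compatible with
the matrix, two conflict with the JUNO solar angle at about $2.6\sigma$, one leaves
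the masses free, and one fixes them in closed form. If the same matrix belongs
instead to the heavy fermions of the seesaw, a prediction survives for all phases:
$|U_{e1}|^2>2/3$ bounds the lightest mass in the normal hierarchy from below, by
4.4 meV for the present central values.
\end{abstract}

\baselineskip 18pt

Most of the parameters of neutrino oscillations are now known to a few percent or
better. With the latest JUNO data~\cite{juno} included, the global fit~\cite{nufit}
(variant ATM-IC23) has the following central values for a normal hierarchy:
\begin{align}
&\Delta m^2_{21}=7.451\times10^{-5}~{\rm eV}^2,\qquad
 \Delta m^2_{31}=2.514\times10^{-3}~{\rm eV}^2,\label{d1}\\
&s_{12}^2=0.3039^{+0.0054}_{-0.0055},\qquad
 s_{13}^2=0.02240^{+0.00052}_{-0.00057},\label{d2}
\end{align}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The same fit has
$0.441\le s_{23}^2\le0.581$ at $3\sigma$ and
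$\delta\equiv\delta_{CP}=(207^{+24}_{-38})^\circ$. Its $3\sigma$ ranges for both
hierarchies lie inside the region
\begin{equation}
\begin{gathered}
0.285\le s_{12}^2\le0.325,\qquad 0.020\le s_{13}^2\le0.025,\qquad
0.40\le s_{23}^2\le0.60,\\
0<\Delta m^2_{21}\le0.033\,|\Delta m^2_{31}|,\qquad \delta~\mbox{arbitrary}.
\end{gathered}\label{box}
\end{equation}

The usual point of departure for explaining these angles is the tribimaximal
matrix~\cite{hps}
\begin{equation}
U_{TB}=\begin{pmatrix}\sqrt{2/3}&1/\sqrt3&0\\-1/\sqrt6&1/\sqrt3&-1/\sqrt2\\
-1/\sqrt6&1/\sqrt3&1/\sqrt2\end{pmatrix}.
\end{equation}
A nonzero $\theta_{13}$ is commonly obtained by keeping only its first or its second
column~\cite{ar}. Both options are now under pressure~\cite{kk}. Indeed,
Eq.~(\ref{d2}) gives
\begin{equation}
D\equiv3|U_{e1}|^2-2=0.042\pm0.016,\label{D}
\end{equation}
whereas they require $D=0$ and $D=-3s_{13}^2$ respectively. An $A_4$ mass matrix
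which needs to keep neither column was proposed by Ma~\cite{m04} and analysed by Ma
and Wegman~\cite{mw}. For real entries and $\theta_{23}=\pi/4$, they found a normal
hierarchy only, with $m_{ee}\le0.04$ eV in neutrinoless double beta decay. Later work
introduced CP violation in special cases with fewer parameters~\cite{im,gjp}, or
treated general corrections perturbatively~\cite{pert}. We know of no solution of the
full complex matrix. We give one here, at tree level and without expanding in any
parameter.

In the model~\cite{mr,m04}, the lepton doublets form a \underline{3} of $A_4$ and the
charged-lepton sector preserves a $Z_3$ subgroup. The charged-lepton mass matrix is
then diagonalized by
\begin{equation}
U_{CW}=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega
\end{pmatrix},\qquad\omega=e^{2\pi i/3}.
\end{equation}
Heavy Higgs triplets~\cite{ms} in the representations \underline{1},
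\underline{1}$'$, \underline{1}$''$, \underline{3} give
\begin{equation}
{\cal M}_\nu=\begin{pmatrix}a+b+c&f&e\\f&a+\omega b+\omega^2c&d\\
e&d&a+\omega^2b+\omega c\end{pmatrix}.\label{A4}
\end{equation}
The matrix $W=U_{CW}^*U_{TB}$ has columns $(0,1,1)/\sqrt2$, $(1,0,0)$ and
$(0,i,-i)/\sqrt2$. In the tribimaximal basis we therefore have
\begin{equation}
{\cal M}_\nu^{(1,2,3)}=W^T{\cal M}_\nu W=
\begin{pmatrix}m_1&m_6&m_4\\m_6&m_2&m_5\\m_4&m_5&m_3\end{pmatrix},\label{tb}
\end{equation}
with $m_1=a-(b+c)/2+d$, $m_2=a+b+c$, $m_3=-a+(b+c)/2+d$, $m_4=\sqrt3(c-b)/2$,
$m_5=i(f-e)/\sqrt2$ and $m_6=(e+f)/\sqrt2$. This linear map is invertible. The
condition $f=-e$ of Refs.~\cite{m04,mw} sets $m_6=0$ and leaves $m_{1,\dots,5}$ as
free complex numbers.

Let $U$ be the mixing matrix in the standard parametrization, with its third column
multiplied by $e^{i\delta}$. Its first row
$u_i\equiv U_{ei}=(c_{12}c_{13},s_{12}c_{13},s_{13})$ is then real. The most general
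matrix with this mixing and with physical masses $\mh_i$ is
\begin{equation}
{\cal M}_\nu^{(1,2,3)}=V\,{\rm diag}(m_1',m_2',m_3')\,V^T,\qquad
V=U_{TB}^T\,{\rm diag}(1,x,-y)\,U,\label{V}
\end{equation}
where $|m_i'|=\mh_i$ and $|x|=|y|=1$. The Majorana phases are contained in the
$m_i'$. The phases $x,y$ are unobservable, but the condition $m_6=0$ depends on them,
as is known to happen for other textures~\cite{unph}. Thus the model reproduces a set
of observables if and only if $m_6=0$ at \emph{some} point of the torus $(x,y)$.

Define $w_i=xU_{\mu i}-yU_{\tau i}$, so that $\sum u_iw_i=0$ and $\sum|w_i|^2=2$, and
\begin{equation}
p_i=\sqrt6\,V_{1i}=2u_i-w_i,\qquad q_i=\sqrt3\,V_{2i}=u_i+w_i,\qquad A_i=|p_iq_i|.
\end{equation}
The condition $m_6=0$ and the orthogonality of the rows of $V$ read
\begin{equation}
\sum_i m_i'\,p_iq_i=0,\qquad\qquad\sum_ip_iq_i^*=0.\label{sum}
\end{equation}
The second relation shows that $A_3\le A_1+A_2$, and that if one $A_i$ vanishes, the
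other two are equal. For explicit calculations, write $x=te^{i\chi}$,
$y=te^{-i\chi}$ with $|t|=1$, and set $\sigma=s_{23}+c_{23}$,
$\epsilon=s_{23}-c_{23}$. Then
\begin{equation}
\begin{gathered}
w=(-s_{12}\alpha-c_{12}s_{13}\beta,~c_{12}\alpha-s_{12}s_{13}\beta,~c_{13}\beta),\\
\alpha=t(\sigma\cos\chi-i\epsilon\sin\chi),\qquad
\beta=te^{i\delta}(\epsilon\cos\chi+i\sigma\sin\chi),
\end{gathered}\label{w}
\end{equation}
with $|\alpha|^2+|\beta|^2=2$.

We call a spectrum $(\mh_1,\mh_2,\mh_3)$ \emph{allowed} if Eq.~(\ref{sum}) can be
satisfied with some Majorana phases. We say that term $i$ \emph{dominates} at a point
of the torus if $\mh_iA_i$ exceeds the sum of the other two such terms. (This is the
notion of lopsidedness used for zeros of polynomials on a torus~\cite{purbhoo}.)

\medskip\noindent
(I) \emph{A spectrum is allowed if and only if no single term dominates on the whole
torus. More generally, a solution exists on a connected subset of the torus if and
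only if no single term dominates on all of that subset.}
\medskip

At a given point, the phases of the $m_i'$ can be chosen to satisfy Eq.~(\ref{sum})
exactly when the three lengths $\mh_iA_i$ close into a triangle, possibly flat, as for
any mass sum rule~\cite{rules}. This is the case exactly when no term dominates. The
three sets on which term 1, 2 or 3 dominates are open and disjoint. They can cover a
connected set only if one of them covers it alone, which proves (I).

\medskip\noindent
(II) \emph{All spectra with $\mh_1\le\mh_2$ are allowed if and only if, for each of
$i=2$ and $i=3$, the lengths $|U_{\mu i}|$ and $|U_{\tau i}|$ form a triangle with
$u_i$ or with $2u_i$. This holds everywhere in the region (\ref{box}).}
\medskip

The triangle conditions say that $A_2$ and $A_3$ each vanish somewhere on the torus.
At a zero of $A_2$, term 2 does not dominate. At a zero of $A_3$, term 3 does not
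dominate, and neither does term 1, because there $A_1=A_2$. Hence (I) applies.
Conversely, if $A_2$ or $A_3$ has no zero, a spectrum in which the corresponding mass
is much larger than the other two is not allowed.

In the region (\ref{box}) we have $|\epsilon|<0.1422$ and $1.407<\sigma\le\sqrt2$, so
that
\begin{equation}
\begin{aligned}
\big||U_{\mu3}|-|U_{\tau3}|\big|&=c_{13}|\epsilon|<0.141<u_3,\\
|U_{\mu3}|+|U_{\tau3}|&=c_{13}\sigma>2u_3,\\
\big||U_{\mu2}|-|U_{\tau2}|\big|&\le c_{12}|\epsilon|+s_{12}s_{13}\sigma<0.25<u_2,\\
|U_{\mu2}|+|U_{\tau2}|&\ge c_{12}\sigma-s_{12}s_{13}|\epsilon|>1.14>2u_2.
\end{aligned}\label{tri}
\end{equation}
All four triangles close, and each of $p_2,q_2,p_3,q_3$ has a zero. This completes
the proof of (II).

The complex model therefore has solutions for either hierarchy, any lightest mass and
any $\delta$. It also places no upper limit on $m_{ee}$, since
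$m_{ee}\ge u_1^2\mh_1-u_2^2\mh_2-u_3^2\mh_3$ grows with the mass scale. The same is
true of the neighbouring $A_4$ textures. A condition $f=\lambda e$ with any fixed
complex $\lambda$, including $m_5=0$, has the form $\sum m_i'V_{2i}V_i'=0$, where $V'$
is a combination of rows 1 and 3 of $V$. As $V'$ is orthogonal to row 2, the proof
goes through using the zeros of $q_2$ and $q_3$. For $b=c$, i.e.\ $m_4=0$, it goes
through using the zeros of $p_2$ and $p_3$. (The model of Ref.~\cite{im} has $b=c=0$,
which is two conditions, and is not of this type.)

The idea behind $f=-e$ is that $m_4$ and $m_5$ are small corrections to a
tribimaximal limit~\cite{mw}. We now show that this requirement does not restore any
restriction on the spectrum.

\medskip\noindent
(III) \emph{Everywhere in the region (\ref{box}), for either hierarchy and any
lightest mass, there is a solution with}
\begin{equation}
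1-|V_{33}|^2=3s_{13}^2,\qquad
\sqrt{|m_4|^2+|m_5|^2}\le\sqrt3\,s_{13}\,(\mh_2+\mh_3).\label{small}
\end{equation}

For comparison, $1-|V_{33}|^2=|V_{13}|^2+|V_{23}|^2=s_{13}^2+|w_3|^2/2$ is at least
$s_{13}^2$ for any mass matrix. The value $3s_{13}^2$ is the one obtained when the
first column of $U_{TB}$ is kept.

To prove (III), fix $\chi$ so that $c_{13}|\beta|=2s_{13}$, which Eq.~(\ref{tri})
permits, and choose its sign so that $\sin2\chi\sin\delta\ge0$. Let $\Gamma$ be the
circle traced out by $t$. The first relation of Eq.~(\ref{small}) holds on $\Gamma$.
The second follows from it, because in
$(m_4,m_5)=\sum_im_i'V_{3i}(V_{1i},V_{2i})$ the term $i=3$ has norm at most
$\sqrt3s_{13}\mh_3$, and the terms $i=1,2$ together have norm at most
$\sqrt3s_{13}\mh_2$. Now $\Gamma$ contains a point with $w_3=2s_{13}$. There $A_3=0$,
and terms 1 and 3 do not dominate. By (I), it remains to find a point of $\Gamma$
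where term 2 does not dominate.

Take the point where $\alpha$ is real and positive, and write
$\beta=|\beta|e^{i\psi}$. In the region (\ref{box}), $1.377<\alpha<1.386$ and
$\alpha|\beta|>0.395$. From Eq.~(\ref{w}),
\begin{equation}
\alpha|\beta|\cos\psi=\epsilon\sigma\cos2\chi\cos\delta-\sin2\chi\sin\delta
\le|\cos2\theta_{23}|\le0.2,
\end{equation}
so that $\cos\psi<0.51$. Let $z=s_{13}\beta$, for which $|z|=2s_{13}^2/c_{13}<0.051$.
Then
\begin{equation}
\begin{aligned}
p_1&=c_{12}(2c_{13}+z)+s_{12}\alpha,&\qquad q_1&=c_{12}(c_{13}-z)-s_{12}\alpha,\\
p_2&=s_{12}(2c_{13}+z)-c_{12}\alpha,& q_2&=s_{12}(c_{13}-z)+c_{12}\alpha.
\end{aligned}\label{pq}
\end{equation}
Since $0<c_{12}\alpha-2s_{12}c_{13}<0.12$, we have $|p_2|<0.15$, while
$|q_2|\le\sqrt3$ by unitarity. Hence
\begin{equation}
A_2<0.26,\qquad A_3=s_{13}^2\sqrt{8(1-\cos\psi)(5+4\cos\psi)}\ge4s_{13}^2\ge0.08.
\label{A23}
\end{equation}
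Multiplying out Eq.~(\ref{pq}) gives
\begin{equation}
\begin{aligned}
A_1^2-A_2^2={}&\cos2\theta_{12}\left(|2c_{13}+z|^2|c_{13}-z|^2-\alpha^4\right)\\
&+\alpha\sin2\theta_{12}\Big[(|c_{13}-z|^2+\alpha^2)(2c_{13}+{\rm Re}\,z)\\
&\hspace{6.5em}-(|2c_{13}+z|^2+\alpha^2)(c_{13}-{\rm Re}\,z)\Big].
\end{aligned}
\end{equation}
This is quadratic in $\cos\psi$ and vanishes at $\cos\psi=1$, where $A_3=0$. Using
$|z|^2+\alpha^2=2-4s_{13}^2$, it factorizes as
\begin{equation}
\begin{aligned}
A_1^2-A_2^2=\frac{2s_{13}^2}{c_{13}}(1-\cos\psi)\Big\{&
\Big(4c_{13}^3-\frac{8s_{13}^4}{c_{13}}\Big)\cos2\theta_{12}
-(1-5s_{13}^2)\,\alpha\sin2\theta_{12}\\
&+4s_{13}^2(1+\cos\psi)(4c_{13}\cos2\theta_{12}-\alpha\sin2\theta_{12})\Big\}.
\end{aligned}
\end{equation}
Here $\cos2\theta_{12}\ge0.35$ and $\alpha\sin2\theta_{12}<1.3$. The second line in
the braces is therefore nonnegative, and the first exceeds
$0.35\times3.84-0.9\times1.3>0.17$. Thus
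\begin{equation}
A_1^2-A_2^2>0.04\times0.49\times0.17>0.0033>0.033\,A_2^2.\label{A12}
\end{equation}
For an inverted hierarchy, $\mh_2^2/\mh_1^2\le1.033$, and Eq.~(\ref{A12}) gives
$\mh_2A_2<\mh_1A_1$. For a normal hierarchy,
$\mh_2-\mh_1\le\sqrt{\Delta m_{21}^2}<0.182\,\mh_3$, and Eqs.~(\ref{A23}) and
(\ref{A12}) give
\begin{equation}
\mh_2A_2-\mh_1A_1\le(\mh_2-\mh_1)A_2<0.048\,\mh_3<\mh_3A_3.
\end{equation}
In both cases term 2 does not dominate, and (III) is proved.

What the complex model does constrain is the Majorana phases. Given all the
observables, form $M_{\ell\ell'}=\sum_im_i'U_{\ell i}U_{\ell'i}$. The sum rule of
Eq.~(\ref{sum}) becomes $g(t)\equiv Qt^2-Lt-C=0$, with
\begin{equation}
Q=e^{2i\chi}M_{\mu\mu}-2M_{\mu\tau}+e^{-2i\chi}M_{\tau\tau},\quad
L=e^{i\chi}M_{e\mu}-e^{-i\chi}M_{e\tau},\quad C=2M_{ee}.
\end{equation}
We eliminate $t$ by the Schur--Cohn method. On $|t|=1$,
\begin{equation}
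Q^*g+Ct^2g^*=(|Q|^2-|C|^2)\,t^2-(Q^*L+CL^*)\,t.
\end{equation}
If $|Q|\ne|C|$, the left side vanishes only when $g$ does. If $|Q|=|C|\neq0$ and
$Q^*L+CL^*=0$, the roots of $g$ either lie on the unit circle or are mirror images in
it, and the former happens exactly when $|L|\le2|Q|$. The case $Q=C=0$ is trivial.
Hence the model reproduces $M$ if and only if, for some $\chi$,
\begin{equation}
\big||Q|^2-|C|^2\big|=|Q^*L+CL^*|,\qquad\mbox{with }|L|\le2|Q|\mbox{ if }|Q|=|C|.
\label{SC}
\end{equation}
The square of this equation is a trigonometric polynomial of degree four in $2\chi$.
Each solution gives $t$, and then $a,b,c,d,e$ through Eqs.~(\ref{V}) and (\ref{tb}).

The condition (\ref{SC}) is a real restriction. Take Eqs.~(\ref{d1}) and (\ref{d2})
with $\theta_{23}=\pi/4$, $\delta=\pi$, $m_1'=0$ and $m_3'/m_2'=-5.81$. In units of
$m_2'$, we have ${\rm Re}\,Q>1.39+9.9\sin^2\chi$ and $|L|+|C|<0.98+1.28|\sin\chi|$.
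Thus $|Q|>|L|+|C|$ for every $\chi$, and this matrix cannot be obtained.

We next ask which CP symmetries of ${\cal M}_\nu$ lead to predictions. In the basis of
Eq.~(\ref{A4}), a CP transformation $\nu\to X\nu^*$ is consistent with $A_4$ when $X$
is a signed permutation matrix, up to a phase~\cite{gcp}. To map the family $f=-e$
into itself, $X$ must preserve the directions $(1,0,0)$ and $(0,1,1)$. This leaves the
identity, ${\rm diag}(1,-1,-1)$, and their products with the interchange
$2\leftrightarrow3$. In the tribimaximal basis these become
${\rm diag}(\pm1,\pm1,1)$, up to a phase. Invariance means that $m_{1,2,3}$ are real
and that each of $m_4,m_5$ is either real or imaginary. As usual for one residual CP
symmetry~\cite{cld}, $V=KO$ up to column phases. Here $O$ is real orthogonal and
$K={\rm diag}(k_1,k_2,1)$, with $k_1$ ($k_2$) equal to 1 for real $m_4$ ($m_5$) and to
$i$ otherwise.

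\medskip\noindent
(IV) \emph{If exactly one of $m_4,m_5$ is imaginary, then $D\le0$. If both are, then
$\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$, and in the region (\ref{box}) every
spectrum is allowed. If both are real, then $\delta=0$ or $\pi$, and the masses are
given by Eq.~(\ref{real}) below, unless $U$ retains a column of $U_{TB}$.}
\medskip

In the first case, $|U_{e1}|^2=(2O_{11}^2+O_{21}^2)/3\le2/3$. By Eq.~(\ref{D}), these
two symmetries are disfavored at about $2.6\sigma$.

In the second case, $|U_{\mu i}|=|U_{\tau i}|$, which is the known $\mu$--$\tau$
reflection pattern~\cite{hs}. With these angles and $t=1$, the $p_i$ and $q_i$ are
real and the $V_{3i}$ are imaginary for every $\chi$. The continuous function
$\mh_2A_2-\mh_1A_1-\mh_3A_3$ of $\chi$ is nonnegative at a zero of $q_3$ and
nonpositive at a zero of $q_2$, and both zeros occur on this circle. The function
therefore vanishes somewhere. At that point Eq.~(\ref{sum}) is solved by real $m_i'$,
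which gives real $m_{1,2,3}$ and imaginary $m_{4,5}$.

In the third case, $x,y=\pm1$ and all quantities in Eq.~(\ref{sum}) are real.
Eliminating $p_1q_1$, we get $(m_2'-m_1')p_2q_2+(m_3'-m_1')p_3q_3=0$. If $p_2q_2=0$,
all three products vanish, $U$ retains a column of $U_{TB}$, and the masses are free.
Otherwise, define
\begin{equation}
\kappa=-\frac{p_3q_3}{p_2q_2},\qquad r=\frac{\Delta m^2_{21}}{\Delta m^2_{31}},\qquad
S=m_3'-m_1'.
\end{equation}
Then $m_2'-m_1'=\kappa S$, $\Delta m^2_{31}=S(2m_1'+S)$ and
$\Delta m^2_{21}=\kappa S(2m_1'+\kappa S)$. For each choice of $x,y$ the solution is
unique up to an overall sign:
\begin{equation}
S^2=\Delta m^2_{31}\,\frac{\kappa-r}{\kappa(1-\kappa)},\qquad
m_1'=\frac{\Delta m^2_{31}-S^2}{2S},\qquad m_2'=m_1'+\kappa S,\qquad m_3'=m_1'+S.
\label{real}
\end{equation}
This completes (IV). The requirement $S^2>0$ decides the hierarchy. A normal one is
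possible exactly when $r<\kappa<1$ or $\kappa<0$, and an inverted one exactly when
$\kappa>1$ or $r<\kappa<0$.

Ref.~\cite{mw} treats the branch $x=y=1$ at $\theta_{23}=\pi/4$. The coefficients of
its Eq.~(13) give $\kappa=0.636$, and Eq.~(\ref{real}) returns its value
$\mh_1=0.0246$ eV. On this same branch, however, $\kappa>1$ when $p_1q_1$ and $p_2q_2$
are both negative, i.e.\ for
\begin{equation}
\frac{c_{13}^2}{2}<\tan^2\theta_{12}<\frac1{2c_{13}^2}.
\end{equation}
Thus an inverted hierarchy occurs even under the assumptions of Ref.~\cite{mw}. For
its $s_{13}=0.168$, the window is $0.88<\sin^22\theta_{12}<0.897$, between two of the
values sampled there. JUNO now excludes this window. Table~1 evaluates
Eq.~(\ref{real}) on this branch for the present central values and $\delta=\pi$. The
lower solar angle brings the lightest mass down from 25 meV to below 10 meV.

\begin{table}[htb]
\centering
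\begin{tabular}{c|c|rrr|c|c}
$s_{23}^2$&$\kappa$&$m_1'$&$m_2'$&$m_3'$&$\sum\mh_i$&$m_{ee}$\\\hline
0.44&0.364&$-9.3$&12.7&51.0&72.9&1.4\\
0.48&0.321&$-7.3$&11.3&50.7&69.3&0.5\\
0.52&0.251&$-4.1$&9.6&50.3&64.0&1.2\\
0.56&0.154&1.2&8.7&50.2&60.1&4.5\\
0.58&0.093&7.1&11.2&50.6&69.0&9.3
\end{tabular}
\caption{Masses in meV from Eq.~(\ref{real}), with $m_{ee}=|\sum u_i^2m_i'|$, for
$x=y=1$, $\delta=\pi$ and the central values of Eqs.~(\ref{d1}) and (\ref{d2}). For
$\delta=0$, replace $s_{23}^2$ by $1-s_{23}^2$.}
\end{table}

Finally, the same $A_4$ structure gives a mass prediction with no assumption about CP
if it is placed in the seesaw. Let heavy singlet fermions $N_i\sim\underline3$ have a
Dirac mass $m_D$ proportional to the identity, as in Ref.~\cite{mr}. Let their
Majorana mass matrix ${\cal M}_N$ have the form (\ref{A4}) with $f=-e$, so that
${\cal M}_\nu=-m_D^2{\cal M}_N^{-1}$. The first two columns of $W$ are real, so it is
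now the inverse of ${\cal M}_\nu^{(1,2,3)}$ which has a zero 12 entry. Hence (I)
applies with $\mh_i$ replaced by $1/\mh_i$. Lower bounds on masses are familiar in
$A_4$ seesaw models with fewer parameters, whose sum rules have fixed
coefficients~\cite{rules}. Here the coefficients vary over the torus, and a bound
survives because of the measured solar angle.

\medskip\noindent
(V) \emph{In the seesaw version and in the region (\ref{box}), every inverted spectrum
with $\mh_3>0$ is allowed. For a normal hierarchy, $\mh_1$ is bounded away from zero
if and only if $u_1>|U_{\mu1}|+|U_{\tau1}|$. This holds for all $\theta_{23}$ and
$\delta$ if and only if $D>0$. In that case, for arbitrary complex parameters,}
\begin{equation}
\frac1{\mh_1}\le\frac R{\mh_2}+\frac{1+R}{\mh_3},\qquad
R^2=\left(1+\frac{3s_{13}^2}{D}\right)\left(1+\frac{3s_{13}^2}{1+D}\right).
\label{bound}
\end{equation}

At a zero of $A_3$, terms 2 and 3 do not dominate. For an inverted hierarchy, term 1
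does not dominate at a zero of $A_2$, because there $A_1=A_3$ and $\mh_3<\mh_1$. A
normal spectrum is allowed exactly when, somewhere on the torus,
\begin{equation}
A_1\le\frac{\mh_1}{\mh_2}A_2+\frac{\mh_1}{\mh_3}A_3.\label{half}
\end{equation}
At fixed mass splittings, the right side increases with $\mh_1$ and tends to zero with
it. Arbitrarily small $\mh_1$ is thus allowed exactly when $A_1$ has a zero. As
$u_1^2>1/2$, such a zero exists exactly when $u_1\le|U_{\mu1}|+|U_{\tau1}|$. The last
sum is at most $\sqrt{2(1-u_1^2)}$, with equality for $\theta_{23}=\pi/4$ and
$\delta=\pm\pi/2$. This gives the threshold $D=0$.

Now let $D>0$, so that $p_1$ and $q_1$ never vanish. The vector $w$ is orthogonal to
$u$ and has squared norm 2. For any complex $\rho$, the Cauchy--Schwarz inequality
therefore gives
\begin{equation}
|\rho w_1+w_2|^2\le2\left(1+|\rho|^2-|\rho u_1+u_2|^2\right).
\end{equation}
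For $\rho=p_2/q_1$ the left side equals $|2u_2-\rho u_1|^2$, and for $\rho=q_2/p_1$ it
equals $|2\rho u_1-u_2|^2$. In each case the terms linear in $\rho$ cancel, leaving
\begin{equation}
\left|\frac{p_2}{q_1}\right|^2\le\frac{2(1-3u_2^2)}{D},\qquad
\left|\frac{q_2}{p_1}\right|^2\le\frac{2-3u_2^2}{2(1+D)}.
\end{equation}
Since $1-3u_2^2=D+3s_{13}^2$, the product of these inequalities is $A_2\le RA_1$. Then
$A_3\le A_1+A_2\le(1+R)A_1$, and Eq.~(\ref{half}) implies Eq.~(\ref{bound}).

For the central values of Eqs.~(\ref{d1}) and (\ref{d2}), $R=1.67$, and
Eq.~(\ref{bound}) requires
\begin{equation}
\mh_1>4.4~{\rm meV},\qquad\sum_i\mh_i>64~{\rm meV},
\end{equation}
whatever the values of $\theta_{23}$, $\delta$ and the Majorana phases. Oscillations
alone allow $\sum\mh_i=59$ meV. If $s_{12}^2$ is raised by $2\sigma$ to 0.3147, the
bound becomes $\mh_1>2.5$ meV. We do not claim that Eq.~(\ref{bound}) is optimal, but
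it cannot be improved by much. For $\theta_{23}=\pi/4$, $\delta=-\pi/2$, $\beta=0.8$
and $\alpha=\sqrt{1.36}$, one has $A_i=(0.1965,\,0.2659,\,0.4625)$, and
Eq.~(\ref{half}) holds at $\mh_1=5.7$ meV. At the central values, the best bound
independent of $\theta_{23}$ and $\delta$ thus lies between 4.4 and 5.7 meV.

In conclusion, we have solved the $A_4$ model with $f=-e$ for general complex
parameters. It accommodates every presently allowed set of mixing angles and every
$\delta_{CP}$, with either hierarchy and any lightest mass, while $m_4$ and $m_5$ obey
the bound (\ref{small}). The restriction to a normal hierarchy and the limit on
$m_{ee}$ in Ref.~\cite{mw} come from real parameters and the angles chosen there. Of
the four possible CP symmetries, the two that remain viable for $D>0$ lead either to
$\theta_{23}=\pi/4$ with $\delta_{CP}=\pm\pi/2$, or to the masses of
Eq.~(\ref{real}). If JUNO establishes $|U_{e1}|^2>2/3$, the seesaw version of the
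model requires a nonminimal normal spectrum for all values of its phases, unless the
hierarchy is inverted.

\end{document}
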